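\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the solvability of the semiclassical Einstein-Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linearized semiclassical Einstein operator has a
retarded inverse on conserved sources, unique up to gauge, around every
smooth globally hyperbolic solution of semiclassical gravity with a free
scalar field in a Hadamard state. The mass and the curvature coupling
are arbitrary, and no symmetry, expansion in the Planck length or
reduction of order is used. At conformal coupling one value of the
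$R^2$ coefficient is excluded, and we show that the result can fail at
that value. We deduce that the Einstein-Langevin equation has Gaussian
solutions in the whole future of a Cauchy surface, subject to a
condition on Killing charges if the surface is compact. We also correct
the long-distance behavior originally found for the induced curvature
correlations in flat spacetime.
\end{abstract}

\maketitle

In semiclassical gravity a classical metric is driven by the mean
stress-energy of quantum fields. Mart\'{\i}n and Verdaguer \cite{mv}
took account of the fluctuations about this mean by adding a Gaussian
source to the linearized field equation. They formulated the resulting
Einstein-Langevin equation on an arbitrary globally hyperbolic solution,
checked that the source is conserved, and solved the equation for a
conformal field in the Minkowski vacuum. This equation is the basis of
stochastic gravity \cite{hv}.

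Conservation of the source is only a necessary condition for solutions
to exist. The general solution is usually written in terms of a retarded
propagator \cite{hrv}, but to our knowledge such a propagator has not
been shown to exist on a general background. The standard theory of
hyperbolic equations does not provide it. The equation is of fourth
order, with multiple characteristics, and its most singular term is an
integral over the past light cone.

The known results rely on special backgrounds. Flat spacetime has been
studied by Fourier methods \cite{horowitz,fw,mv2,amm,hrv}. For conformal
fields in spatially flat cosmologies the equation is known explicitly
\cite{cv}, and its homogeneous version has been solved in de Sitter
spacetime after reduction of order \cite{fprv}. For the nonlinear
semiclassical equation there are existence results within classes of
cosmological, static or conformally static metrics \cite{mps,special};
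see Ref.~\cite{jkms} for conjectures on the general case. The closest
result to ours is due to Galanda, Meda, Murro, Pinamonti and Schmid
\cite{gmmps}. Following work on a scalar model \cite{mp}, they prove
existence and uniqueness for the linearized equation with smooth past
compact sources around the Minkowski vacuum, and they analyze the growth
of the solutions.

In this paper we prove existence, uniqueness and causal propagation for
an arbitrary background solution and an arbitrary Hadamard state. We
allow the source to be a distribution, as the noise requires. The result
is linear and makes no claim of stability: the runaway modes of
Refs.~\cite{horowitz,gmmps} are part of the retarded solution.

The idea is to invert the nonlocal term and to treat the Einstein term
as a perturbation. Meda, Pinamonti and Siemssen \cite{mps} inverted the
corresponding term for homogeneous metrics, where it is a convolution in
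time. In general it is the retarded logarithm of the wave operator, and
we invert it by means of the energy estimate. We then show that, on
divergence-free perturbations, the curvature and the state contribute
only terms which are dominated by the leading one, together with terms
which a conformal perturbation can cancel. The use of past compact
sources follows Refs.~\cite{mp,gmmps}. Our sign conventions are $(+++)$,
with $c=\hbar=1$.

\paragraph*{The equation and its retarded solution.---}
Let $(M,g_{ab})$ be a smooth, connected, globally hyperbolic
four-dimensional spacetime. Let $\hat\Phi$ be a real scalar field
satisfying $(\Box-m^2-\nu R)\hat\Phi=0$, and put $\bar\nu=\nu-1/6$. The
state is Hadamard: its two-point function has the Hadamard form and its
other truncated functions are smooth. We assume that
\begin{equation}
\frac{1}{8\pi G}\,(G_{ab}+\Lambda g_{ab})-2(\alpha A_{ab}+\beta B_{ab})
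-\langle \hat T^R_{ab}\rangle=0 ,
\label{sce}
\end{equation}
where $A_{ab}$ and $B_{ab}$ come from the Weyl squared and $R^2$ actions.
Let $\E h$ be the first variation of the left hand side under
$g_{ab}\to g_{ab}+h_{ab}$, with the state held fixed in the past of
$h_{ab}$. The Einstein-Langevin equation \cite{mv} is
\begin{equation}
\E h=2\xi ,\qquad
\langle\xi_{ab}(x)\xi_{cd}(y)\rangle_c
=\tfrac18\langle\{\hat t_{ab}(x),\hat t_{cd}(y)\}\rangle ,
\label{el}
\end{equation}
where $\hat t_{ab}=\hat T^R_{ab}-\langle\hat T^R_{ab}\rangle$ and
$\xi_{ab}$ is a centered Gaussian field.

We write $(\dv h)_b=\nabla^ah_{ab}$. The de Donder gauge is
$\dv(h-\frac12g\tr h)=0$. A closed set is past compact if it meets every
$J^-(x)$ in a compact set, and a field is past compact if its support is.
An operator $K$ is causal if $\supp Kf\subset J^+(\supp f)$.

\medskip\noindent
{\bf Theorem.} {\it If $\nu=1/6$, assume that the coefficient of $\Box R$
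in the trace of Eq.~(\ref{sce}), anomaly included, is not zero; this
excludes one value of $\beta$. Let $S_{ab}$ be a symmetric past compact
distribution with $\dv S=0$. Then $\E h=S$ has exactly one past compact
solution in the de Donder gauge. It is supported in $J^+(\supp S)$, and
it is smooth if $S$ is smooth. Every other past compact solution differs
from it by $\nabla_{(a}\zeta_{b)}$, with $\zeta_a$ past compact.}
\medskip

We first state what we take from quantum field theory. Say that an
operator has {\it scaling order} $n$ if, in normal coordinates centered
at any point $x$, its value at $x$ on $f(\cdot/\epsilon)$ is
$O(\epsilon^{-n-\delta})$ for every test field $f$ and every $\delta>0$.
Call it {\it flat at leading order} if in these coordinates its kernel
at $x$ is a fixed Lorentz invariant distribution, homogeneous of degree
$-8$ up to logarithms, plus a kernel of scaling order $2$. Then:
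\begin{enumerate}
\item[(i)] $\E$ is causal and maps test fields continuously to smooth
fields.
\item[(ii)] $\dv\E h=0$ and $\E(\nabla_{(a}\zeta_{b)})=0$.
\item[(iii)] For $x\notin J^-(y)$ the kernel of $\E$ is
$-\frac i2\langle[\hat T^R_{ab}(x),\hat T^R_{cd}(y)]\rangle$.
\item[(iv)] $\E$ is flat at leading order. Its leading part is the
operator for the massless Minkowski vacuum, without the terms in $1/G$.
\end{enumerate}
Property (ii) follows from conservation and covariance, because the
background solves Eq.~(\ref{sce}). The others follow from the work of
Hollands and Wald \cite{hw02,hw05}. They construct local covariant
time-ordered products such that the retarded variation of
$\hat T^R_{ab}$ is the retarded product of two stress tensors plus the
explicit metric variation (condition T11b of Ref.~\cite{hw05}). The
explicit variation is a differential operator of order two in $h_{ab}$.
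The retarded product is a time-ordered product minus an ordinary one.
Causal factorization and the microlocal spectrum condition therefore give
(i) and (iii).

In the local Wick expansion of these products, the terms with
uncontracted fields have scaling order $2$. The fully contracted term has
a scaling expansion \cite{hw02}: up to a remainder of arbitrarily low
scaling order, it is a sum of polynomials of dimension $j$ in $m^2$, the
curvature and its derivatives, times Lorentz invariant distributions of
degree $j-8$ up to logarithms. There is no polynomial with $j=1$, which
gives (iv). Other renormalization prescriptions only shift the constants
in Eq.~(\ref{sce}).

Since the time-ordered product is symmetric, the transpose $\E^\dagger$
has the same properties with past and future exchanged. By duality, $\E$
then acts on past compact distributions.

\paragraph*{The logarithm of the wave operator.---}
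Near a given point take Gaussian coordinates,
$ds^2=-dt^2+g_{ij}dx^idx^j$. Extend $g_{ij}$ to $\mathbb R^4$ so that it
equals $\delta_{ij}$ outside a compact set. The estimates below refer to
this auxiliary spacetime. With $\lambda=(\gamma^2+|p|^2)^{1/2}$, where
$|p|$ is the Euclidean length of the four-momentum, define
\[
\|f\|_s=\|\lambda^s\,\widehat{e^{-\gamma t}f}\,\|_{L^2},\qquad
\|f\|^*_s=\|\lambda^s\ln\lambda\;\widehat{e^{-\gamma t}f}\,\|_{L^2},
\]
and call the corresponding spaces $H^s$ and $H^s_*$. The index $s$ is any
real number, $\gamma$ is large depending on $s$, and the positive
constants $C$, $c$ do not depend on $\gamma$. Note that
$\ln\gamma\,\|f\|_s\le\|f\|_s^*\le\|f\|_{s+1}$. We denote by $\Pi_j$,
$j\ge0$, smooth cutoffs of $\widehat{e^{-\gamma t}f}$ to
$\lambda\asymp\lambda_j=2^j\gamma$, with $\sum\Pi_j^2=1$.

If $P$ is the tensor wave operator plus terms of order zero, its retarded
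inverse obeys the standard energy estimates \cite{hormander}
\begin{equation}
\|P^{-1}f\|_{s+1}\le C\gamma^{-1}\|f\|_s,\qquad
\|P^{-1}f\|^*_{s+1}\le C\gamma^{-1}\|f\|^*_s .
\label{energy}
\end{equation}
The second follows from the first by interpolation in $s$.

Fix an orthonormal frame with $e_0=\partial_t$, constant outside a
compact set. We consider causal operators of the form
\begin{equation}
Kf=\int d^4v\;u(v)\,f_v,\qquad f_v(x)=a(x,v)\,f(\exp_xv).
\label{rep}
\end{equation}
Here $u$ is a distribution supported in the past cone of Minkowski space,
and $a$ is a matrix supported at small $v$ and bounded with all its
derivatives. We write $y=\exp_xv$, $\tau=t(x)-t(y)$ and
$\sigma=v^av_a/2$. On the cone $\tau\asymp|v|$, and the $x$ derivatives of
$\tau$ are $O(|v|)$. Also, $x\mapsto\exp_xv$ is a diffeomorphism close to
the identity. Hence, for $v$ in the cone,
\begin{equation}
\|\partial_v^nf_v\|_s\le Ce^{-c\gamma|v|}\,\|f\|_{s+n}.
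\label{shift}
\end{equation}
In particular, if $u$ is a locally finite measure with no atom at the
origin, the norm of $K$ on $H^s$ tends to zero as $\gamma\to\infty$. For
this only the $x$ derivatives of $a$ need be bounded.

Let $\ell$ be the retarded kernel of $\ln(-\Box)$ in flat spacetime
\cite{horowitz}. It is Lorentz invariant, equals $\delta'(\sigma)/2\pi$ on
the past cone away from the origin, and satisfies
$\epsilon^4\ell(\epsilon v)=\ell(v)+2\ln(1/\epsilon)\,\delta^4(v)$. Define
$L$ by Eq.~(\ref{rep}) with $u=\ell$, taking for $a$ the parallel
propagator times a cutoff equal to one near $v=0$.

\medskip\noindent
{\bf Lemma 1.} {\it Every operator (\ref{rep}) with $u=\ell$ satisfies
$\|Kf\|_s\le C\|f\|_s^*$. For each constant $b$, the map
$L+b:H^s_*\to H^s$ has a causal inverse of norm at most $C$.}
\medskip

{\it Proof.} We treat a model operator and then compare it with $K$. If
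$\Box\phi=0$, the frame components of $\nabla\phi$ solve a symmetric
hyperbolic system with operator $\D=\partial_t+A^j\partial_j+B$. The group
$e^{-\tau\D}$ acts on fields on $\mathbb R^4$ by evolving the data on each
slice $t-\tau$ to the slice $t$. For $\tau\ge0$ its norm on $H^s$ is at
most $e^{(C-\gamma)\tau}$. Put $\iota f=(f,0,0,0)$ and
\[
\C_\tau=\iota^*e^{-\tau\D}\iota,\qquad
L_\epsilon=2\int_\epsilon^1\frac{d\tau}{\tau}\,(1-\C_\tau).
\]
We claim that
\begin{equation}
c\,\|f\|_s^*\le\|L_0f\|_s\le C\,\|f\|_s^* .
\label{model}
\end{equation}

Remove the weight $e^{-\gamma t}$, which replaces $\D$ by $\gamma+\D$. The
skew-adjoint part $\D_0$ of $\D$ differs from $\D$ by a bounded operator,
so the two groups differ by $O(\tau)$ on $L^2$. Moreover,
$\int_0^1(1-e^{-\tau z})\,d\tau/\tau-\ln z$ is bounded for
${\rm Re}\,z\ge1$. Thus, on $L^2$,
\[
L_0=2\,\iota^*\ln(\gamma+\D_0)\,\iota+O(1).
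\]
Take $f$ of unit $L^2$ norm with frequencies $\lambda\asymp\lambda_j$, and
regard $X=\gamma^2-\D_0^2\ge1$ as a random variable distributed by the
spectral measure of $\iota f$. Up to signs and bounded terms,
$\D_0\iota f$ consists of all four frame derivatives of $f$. Therefore
$\langle X\rangle\ge c\lambda_j^2$, while
$\langle X^2\rangle\le C\lambda_j^4$. By the Paley-Zygmund inequality,
$X\ge\langle X\rangle/2$ with probability at least
$\langle X\rangle^2/4\langle X^2\rangle\ge c$. It follows that
\[
\|L_0f\|_{L^2}\ge{\rm Re}\,(f,L_0f)=\langle\ln X\rangle+O(1)
\ge c\ln\lambda_j .
\]
The bound $\ln X\le2\ln\lambda_j+X/\lambda_j^2$ gives
$\|L_0f\|_{L^2}\le C\ln\lambda_j$.

To sum over $j$ we use the usual commutator estimate
$\sum_j\lambda_j^{2s}\|[\Pi_j,\D]f\|_0^2\le C\|f\|_s^2$. By Duhamel's
formula the same sum for $[\Pi_j,e^{-\tau\D}]$ is at most
$C\tau^2\|f\|_s^2$, so the sum for $[\Pi_j,L_0]$ is at most $C\|f\|_s^2$.
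We obtain (\ref{model}) with an error
$C\|f\|_s\le C\|f\|^*_s/\ln\gamma$, which is absorbed for large $\gamma$.

For $0<\epsilon\le1/2$, the bound on $\C_\tau$ shows that $L_\epsilon$ is
inverted on $H^s$ by a Neumann series. The inverse is causal, and its norm
is at most
$[2\int_{1/2}^1(1-e^{(C-\gamma)\tau})\,d\tau/\tau]^{-1}$. Since
$\|(L_0-L_\epsilon)f\|_s\le C\epsilon\|f\|_{s+1}$, we have
$L_0L_\epsilon^{-1}S\to S$ in $H^s$ for $S\in H^{s+1}$. Together with
(\ref{model}), this shows that $L_0:H^s_*\to H^s$ is invertible. Its
inverse is the strong limit of $L_\epsilon^{-1}$ on $H^s$, and so is
causal.

It remains to show that $K-a(x,0)L_0$ is bounded on $H^s$ when $u=\ell$.
Then $L+b-L_0$ has norm $O(1/\ln\gamma)$ from $H^s_*$ to $H^s$, and both
statements follow. Cut off smoothly the region $\tau\lesssim\epsilon$ in
the two kernels. By the scaling law of $\ell$ and the definition of $L_0$,
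each operator is the limit of its truncation plus
$[2\ln(1/\epsilon)+{\rm const}]\,a(x,0)$. So we need only bound the
difference of the kernels for $\tau>0$.

Let $\Delta$ be the retarded Green function of $-\Box$. The kernels of
$e^{-\tau\D}\iota$ are the frame derivatives of $\Delta$ at time lag
$\tau$, and the kernel of $L_0$ is $-2\tau^{-1}\partial_t\Delta$ for
$0<\tau<1$. Near the diagonal
$4\pi\Delta=U\delta(\sigma)+\tilde V\theta(-\sigma)$, with $U$ and
$\tilde V$ smooth and $U(x,x)=1$ \cite{friedlander}. As $\tau$ vanishes on
the diagonal, we can write $\tau=Z^\mu(x,y)\,\partial\sigma/\partial x^\mu$
with $Z$ smooth and $Z(x,x)=-\partial_t$. Thus
\[
\frac{\delta'(\sigma)}{2\pi}=\frac{2}{\tau U}\,Z^\mu\partial_\mu\Delta
+\frac1\tau\,[a_1\delta(\sigma)+a_2\theta(-\sigma)]
\]
with $a_1$, $a_2$ smooth. The last term is a locally finite measure in
$v$, and gives a bounded operator.

The rest of the difference has the form
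$\tau^{-1}b^\mu_\rho(x,y)(x-y)^\rho\partial_\mu\Delta$ on $0<\tau<1$, with
$b^\mu_\rho$ smooth. The kernel $(x-y)^\rho\partial_\mu\Delta$ is made of
entries of $[x^\rho,e^{-\tau\D}]$. This commutator is $O(\tau)$ on $H^s$,
because $[x^\rho,\D]$ is bounded. Finally, $x-y$ is bounded on the support
of the kernel, so we may expand $b^\mu_\rho$ in a rapidly convergent
Fourier series in $x-y$. Each term multiplies the operator on the left and
right by smooth functions, and the bound $O(\tau)$ is preserved. The
integral over $\tau$ converges. \hfill$\square$

\paragraph*{The short-distance form of the equation.---}
Let $\U$ be a small neighborhood of the chosen point, causally convex both
in $M$ and in the auxiliary spacetime. On $\U\times\U$ the two-point
function is $\omega/8\pi^2$, where
\[
\omega=U\sigma^{-1}+V\ln\sigma+W
\]
is evaluated at $\sigma+i0\,\tau$, and $U$, $V$, $W$ are real, smooth and
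symmetric. To a polynomial $Y$ in $\sigma^{-1}$ and $\ln\sigma$ with smooth
coefficients we associate, off the diagonal, the kernel
\[
\theta(\tau)\,[Y(\sigma+i0)-Y(\sigma-i0)]/4\pi^2i .
\]
This map commutes with derivatives and smooth factors, and we denote the
kernel simply by $Y$.

In kernels, the indices $a,b$ refer to $x$ and $c,d$ to $y$, and each pair
is symmetrized. Indices on $\sigma$ and $\omega$ denote derivatives,
$g_{ac}$ is the parallel propagator, and $O_n$ is any smooth bitensor
vanishing to order $n$ on the diagonal. We use the standard relations
\[
\sigma^a\sigma_a=2\sigma,\quad g_{ac}\sigma^a=-\sigma_c,\quad
\sigma_{ab}=g_{ab}+O_2,\quad\sigma_{ac}=-g_{ac}+O_2,\quad U=1+O_2 .
\]
Since $d^4v$ is $U^2$ times the volume element at $y$, the kernel of $L$
is $U^2\sigma^{-2}$ times parallel propagators.

The remainders will lie in the following classes of kernels:
\begin{align*}
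\K_0&=O_0\,\sigma^{-1}+O_0\,\sigma^{-1}\ln\sigma+O_0\ln^2\sigma,\\
\K_1&=O_2\,\sigma^{-3}+O_1\,\sigma^{-2}\ln\sigma+O_0\ln^2\sigma,\\
\K_2&=O_2\,\sigma^{-4}+O_2\,\sigma^{-3}\ln\sigma+O_0\ln^2\sigma .
\end{align*}
They increase with the index, because $\sigma=O_2$. The identity
\begin{equation}
\Box(a\sigma^{-n})=\left[2n(n+1)a-na\Box\sigma-2n\sigma^e\nabla_ea
+\sigma\Box a\right]\sigma^{-n-1}
\label{box}
\end{equation}
and its derivatives with respect to $n$ show that $\Box\K_0\subset\K_1$ and
$\Box\K_1\subset\K_2$. For the logarithmic terms, note that the bracket is
$O_1$ if $n=1$, and that it is $O_2$ if $n=2$ and $a=O_1$.

\medskip\noindent
{\bf Lemma 2.} {\it Each element of $\K_j$ is, off the diagonal of
$\U\times\U$, the kernel of a causal operator $K_j$ with
$\|K_jf\|_s\le C\|f\|^*_{s+j}$. For $j=0$ the constant tends to zero as
$\gamma\to\infty$. The scaling orders of $K_0,K_1,K_2$ are $-2,0,2$, and
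each derivative applied on either side adds one.}
\medskip

{\it Proof.} The kernels $\sigma^{-1}$ and $\ln^2\sigma$ are locally finite
measures. The kernel $\sigma^{-1}\ln\sigma$ is a finite part of
$\theta(-\sigma)/2\pi\sigma$. Put $r=|{\bf v}|$ and $v^0=-r-w$, so that
$-2\sigma=w(2r+w)$. Up to a constant factor and a locally finite measure
without atoms, the corresponding operator is
\[
Kf=\int\frac{d^3{\bf v}}{r}\int_0^r\frac{dw}{w}
\left[f_{(-r-w,{\bf v})}-f_{(-r,{\bf v})}\right].
\]
By (\ref{shift}) the bracket has norm at most
$Ce^{-c\gamma r}\min(\|f\|_s,w\|f\|_{s+1})$. Hence
$\|K\Pi_jf\|_s\le C\gamma^{-2}\ln\lambda_j\|\Pi_jf\|_s$. Using this with
$s\pm1$ gives an extra factor $2^{-|i-j|}$ for $\Pi_iK\Pi_jf$, and summing
proves the bound for $K_0$.

For the other classes, write each $O_n$ as a sum of terms with $n$ factors
$\sigma_c$, and turn these into $y$ derivatives. Use also
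$\sigma^{-3}=(12-2\Box_y\sigma)^{-1}\Box_y\sigma^{-2}$. Modulo $\K_0$, an
element of $\K_1$ is then a sum of terms $O_1\partial_y\sigma^{-2}$,
$O_0\sigma^{-2}$ and $O_0\partial_y(\sigma^{-1}\ln\sigma)$. An element of
$\K_2$ is a sum of smooth multiples of $\sigma^{-2}\ln\sigma$ and of at
most two $y$ derivatives of $\sigma^{-2}$ and $\sigma^{-1}\ln\sigma$. We
extend $\sigma^{-2}$ to the diagonal by $\ell$, and apply Lemma 1 and the
bound for $K_0$.

This leaves $\sigma^{-2}\ln\sigma$. Away from $v=0$ it is a sum of
derivatives, of order at most two, of locally integrable functions
supported in the cone. It is homogeneous of degree $-4$ up to a logarithm.
Extend it by letting it act on $f_v-f_0$ near $v=0$. By (\ref{shift}) the
shell $|v|\asymp2^{-i}$ contributes at most $Ci2^{-i}\|f\|_{s+2}$, which is
summable.

The scaling orders are read off from these representations. An $x$
derivative in (\ref{rep}) acts either on $f$ or on $a$, and it preserves
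the order of vanishing of $a$ at $v=0$. \hfill$\square$

\medskip
In normal coordinates the metric, the parallel propagator and the
exponential map differ from their flat forms by terms of relative order
two. So an operator built covariantly from $L$ and $n$ derivatives differs
from its flat version by an operator of scaling order $n-2$. In
particular, $\dv L-L\dv$ has scaling order $-1$. Off the diagonal its
kernel is $O_1\sigma^{-2}$, because $g_{ac}\sigma^a=-\sigma_c$. It therefore
has the form (\ref{rep}) with $u=\ell$, and
\begin{equation}
\|(\dv L-L\dv)f\|_s\le C\|f\|^*_s .
\label{comm}
\end{equation}

We can now describe $\E$. Let $\F_{ab}=g_{ab}\Box-\nabla_a\nabla_b$. For a
symmetric tensor $k_{ab}$ and a scalar $\varphi$, put
\[
\psi=(\nu-\tfrac14)\Box\tr k+\nu R^{ab}k_{ab}+(3\bar\nu\Box-m^2)\varphi .
\]

\medskip\noindent
{\bf Lemma 3.} {\it For fields supported in $\U$, and up to a causal
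operator applied to $\dv k$, we have in $\U$
\begin{align}
16\pi^2\E(k+g\varphi)&=\tfrac1{120}(L+b_2)\Box^2k+\F\Psi
+K_2k+K_1\psi+D_2\varphi,\label{nf}\\
\Psi&=\left[\left(\tfrac{\nu}{12}-\tfrac1{60}\right)L+b_1\right]\Box\tr k
+K_1'k+(\bar\nu L+K_0)\psi+b_0\Box\varphi .\label{Psi}
\end{align}
The $b_i$ are constants, $K_0,K_1,K_1',K_2$ are as in Lemma 2, and $D_2$ is
a differential operator of order two. If $\bar\nu=0$, the hypothesis of the
theorem is that $b_0\ne0$.}
\medskip

{\it Proof.} By the field equation, and up to multiples of the identity,
\[
\hat T^R_{ab}=\nabla_a\hat\Phi\nabla_b\hat\Phi+\J_{ab}\hat\Phi^2,\qquad
g^{ab}\hat T^R_{ab}=(3\bar\nu\Box-m^2)\hat\Phi^2,
\]
where $\J_{ab}=\nu\F_{ab}-\frac14g_{ab}\Box+\nu R_{ab}$. Smearing with
$k+g\varphi$ gives the integral of
$k^{cd}\nabla_c\hat\Phi\nabla_d\hat\Phi+\psi\hat\Phi^2$, up to a term in
$\dv k$. By (iii) and Wick's theorem, $16\pi^2\E$ acts off the diagonal
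through the kernels
\[
\omega_a\omega_b+\J_{ab}\,\omega^2\ \text{ on }\psi,\qquad
\omega_{ac}\omega_{bd}+\J_{ab}(\omega_c\omega_d)\ \text{ on }k^{cd}.
\]
To evaluate them we use $\omega^2=U^2\sigma^{-2}+\K_0$ and
\begin{align*}
\omega_a&=-U\sigma_a\sigma^{-2}+O_1\sigma^{-1}+O_0\ln\sigma,\\
\omega_{ac}&=2U\sigma_a\sigma_c\sigma^{-3}+(g_{ac}+O_2)\sigma^{-2}
+O_0\ln\sigma .
\end{align*}
Modulo $\K_1$ we have
$\omega_a\omega_b=U^2\sigma_a\sigma_b\sigma^{-4}
=(\frac16\nabla_a\nabla_b+\frac1{12}g_{ab}\Box)(U^2\sigma^{-2})$. The first
kernel is therefore
\begin{equation}
\F_{ab}(\bar\nu U^2\sigma^{-2}+\K_0)+\K_1 .
\label{k1}
\end{equation}

For the second kernel, write $\simeq$ for equality up to a total
derivative $\nabla_c$, which produces a term in $\dv k$. Then
$\omega_c\omega_d\simeq\frac13g_{cd}\sigma^{-3}+\K_1$, and (\ref{box}) gives
\begin{equation}
\J_{ab}(\omega_c\omega_d)\simeq
\F_{ab}\left(\tfrac\nu3g_{cd}\sigma^{-3}+\K_1\right)
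-g_{ab}g_{cd}\sigma^{-4}+\K_2 .
\label{k2}
\end{equation}
Next, modulo $\K_2$,
\begin{align}
\omega_{ac}\omega_{bd}
&=4U^2\sigma_a\sigma_b\sigma_c\sigma_d\sigma^{-6}
+4\sigma_a\sigma_c(g_{bd}+O_2)\sigma^{-5}+g_{ac}g_{bd}\sigma^{-4}\nonumber\\
&\simeq\tfrac45\sigma_a\sigma_b(g_{cd}+O_2)\sigma^{-5}
+\tfrac{12}5\sigma_a\sigma_c(g_{bd}+O_2)\sigma^{-5}
+g_{ac}g_{bd}\sigma^{-4}\nonumber\\
&\simeq\tfrac45\sigma_a\sigma_b(g_{cd}+O_2)\sigma^{-5}
+\tfrac25g_{ac}g_{bd}\sigma^{-4}\nonumber\\
&=-\tfrac1{15}\F_{ab}\left[(g_{cd}+O_2)\sigma^{-3}\right]
+g_{ab}g_{cd}\sigma^{-4}+\tfrac25g_{ac}g_{bd}\sigma^{-4}.
\label{k3}
\end{align}
In the second and third lines we integrated by parts with
$\sigma_c\sigma^{-n-1}=-\nabla_c\sigma^{-n}/n$. The terms
$g_{ab}g_{cd}\sigma^{-4}$ cancel in the sum of (\ref{k2}) and (\ref{k3}),
which is
\begin{equation}
\tfrac25g_{ac}g_{bd}\sigma^{-4}
+\F_{ab}\left[\left(\tfrac\nu3-\tfrac1{15}\right)g_{cd}\sigma^{-3}
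+\K_1\right]+\K_2 .
\label{k4}
\end{equation}
By (\ref{box}), the kernel of $L\Box$ on scalars is $4\sigma^{-3}+\K_1$, and
that of $L\Box^2$ on tensors is $48g_{ac}g_{bd}\sigma^{-4}+\K_2$. Thus
(\ref{k1}) and (\ref{k4}) give the nonlocal terms of (\ref{nf}) and
(\ref{Psi}).

We now determine the terms on the diagonal. In the discarded total
derivatives, extend each $\sigma^{-n}$ by the corresponding multiple of
$\Box_v^{n-2}\ell$. The coefficients there agree with their flat values to
relative order two. Hence these terms, and all the others that we have
found, are flat at leading order as operators on unconstrained pairs
$(k,\varphi)$. Their sum differs from $16\pi^2\E$ by a local operator which
preserves smoothness, that is, by a differential operator with smooth
coefficients. By (iv) this difference is flat at leading order. Its
leading part has scaling order $2$ away from the origin, and so vanishes
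there.

The difference is therefore a combination of four covariant derivatives
contracted with the metric, with constant coefficients, plus an operator
of order two. We put the latter into $K_2$ and $D_2$. Up to terms in
$\dv k$, the former is a combination of $\Box^2k_{ab}$ and of $g_{ab}\Box$
and $\nabla_a\nabla_b$ applied to $\Box\tr k$ and $\Box\varphi$.
Conservation in flat spacetime forces $g_{ab}\Box$ and $\nabla_a\nabla_b$ to
combine into $\F_{ab}$, which gives the terms in $b_0$, $b_1$ and $b_2$.

Finally, for $\bar\nu=0$ the leading part of $16\pi^2\tr\E(g\varphi)$ is
$3b_0\Box^2\varphi$, while $\delta R=-3\Box\varphi$ in flat spacetime. So
the coefficient of $\Box R$ in the trace of (\ref{sce}) is $-b_0/16\pi^2$.
\hfill$\square$

\medskip
The coefficient of $L\Box^2$ in $\E$ is $1/1920\pi^2$, in agreement with the
flat spacetime equation of Ref.~\cite{mv}.

\paragraph*{Construction of the solution.---}
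We first solve the equation locally. Suppose that $q\in\U$ and that
$Q=J^+(\supp S)\cap J^-(q)$ is a compact subset of $\U$. We work with
fields on $I^-(q)$ supported in $Q$, normed by the infimum of the norms of
their extensions to $\mathbb R^4$. Causal operators act on these fields
with the same bounds as before, and Lemma 3 applies to them. Since $Q$ is
compact, $\|S\|_s$ is finite for some $s$. We normalize $\|S\|_s=1$ and
construct an approximate solution in three steps.

First, put $f=1920\pi^2(L+b_2)^{-1}S$. By Lemma 1, the bound (\ref{comm})
and $\dv S=0$, we have $\|f\|^*_s+\|\dv f\|^*_s\le C$. Let
$k_n=\Box^{-n}f$. The commutator of $\dv$ and $\Box$ has order one, so
(\ref{energy}) gives
\[
\|k_n\|^*_{s+n}+\|\dv k_n\|^*_{s+n}\le C\gamma^{-n}\quad(n=1,2),\qquad
\|\Box\dv k_2\|^*_{s+1}\le C\gamma^{-1}.
\]

Second, we remove the divergence of $k_2$. Let
$(\Gamma\zeta)_{ab}=2\nabla_{(a}\zeta_{b)}-g_{ab}\nabla^c\zeta_c$, so that
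$(\dv\Gamma\zeta)_a=\Box\zeta_a+R_a{}^b\zeta_b$. Take the retarded solution
of $\dv\Gamma\zeta=\dv k_2$. This equation and the previous bounds give
\[
\|\Box^n\zeta\|^*_{s+3-n}\le C\gamma^{n-3}\qquad(n=0,1,2).
\]
The tensor $k=k_2-\Gamma\zeta$ has $\dv k=0$. The commutators of $\Gamma$
with $\Box$ and $\Box^2$ have orders one and three, and therefore
\begin{equation}
\|k\|^*_{s+2}+\|\Box k\|^*_{s+1}+\|\Box^2k-f\|^*_s\le C/\gamma .
\label{kb}
\end{equation}

Third, we choose $\varphi$ so that $\Psi=0$. By (\ref{Psi}) and (\ref{kb}),
$\Psi=\mathcal M\Box\varphi+\Psi_0$, where $\|\Psi_0\|_{s+1}\le C/\gamma$ and
\[
\mathcal M=(\bar\nu L+K_0)(3\bar\nu-m^2\Box^{-1})+b_0 .
\]
If $\bar\nu\ne0$, then $\mathcal M=3\bar\nu^2L+o(1)$ as a map from
$H^{s+1}_*$ to $H^{s+1}$ when $\gamma\to\infty$. If $\bar\nu=0$, then
$\mathcal M=b_0+o(1)$ on $H^{s+1}$. In both cases $\mathcal M$ has a causal
inverse, and we set $\varphi=-\Box^{-1}\mathcal M^{-1}\Psi_0$. In the first
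case $\Box\varphi$ is $O(1/\gamma)$ in $H^{s+1}_*$. In the second it is
$O(1/\gamma)$ in $H^{s+1}$ and does not occur in $\psi$. Either way,
\begin{equation}
\|\varphi\|_{s+2}+\|\psi\|^*_{s+1}\le C/\gamma .
\label{pb}
\end{equation}

These steps define a linear map $\mathcal P S=k+g\varphi$ from $H^s$ to
$H^{s+2}$. Equations (\ref{nf}), (\ref{kb}) and (\ref{pb}) give
\begin{equation}
\|S-\E\mathcal PS\|_s\le C\gamma^{-1}\|S\|_s .
\label{contraction}
\end{equation}
By (ii) the error $S-\E\mathcal PS$ is again exactly conserved, so the
construction can be repeated on it. For large $\gamma$ the series
\[
h=\mathcal P\sum_{n\ge0}(1-\E\mathcal P)^nS
\]
converges in $H^{s+2}$ and solves $\E h=S$ on $I^-(q)$. The operators
inverted above depend on neither $s$ nor $\gamma$, and on fields supported
in $Q$ a change of $\gamma$ gives an equivalent norm. So the series is the
same for all $s$, and $h$ is smooth if $S$ is.

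We now pass to the whole spacetime. Let $F=J^+(\supp S)$, which is closed
and past compact. Call a point {\it reachable} if it lies in an open past
set on which every conserved source $S'$ supported in $F$ agrees with some
$\E h$. Here $h$ must be compactly supported in $J^+(\supp S')$, and smooth
if $S'$ is. The residual $S'-\E h$ is conserved, and it vanishes on every
open past set on which $S'$ vanished. Hence finitely many such
subtractions remove the source from an open past set containing any given
compact set of reachable points.

The reachable points form an open set containing $M\setminus F$. Suppose
that $p_0$ is not reachable, and choose an unreachable $p\in J^-(p_0)$ at
which a time function is smallest. All other points of $J^-(p)$ are
reachable. Take $\U$ around $p$, and remove the source near the compact set
$(F\cap J^-(p))\setminus\U$. The residual lies in a closed future set
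$F'\subset F$, independent of the source, with $F'\cap J^-(p)\subset\U$. By
compactness, $F'\cap J^-(q)\subset\U$ for some $q\in I^+(p)\cap\U$. Take the
local solution on $I^-(q)$ and a point $q'\in I^+(p)\cap I^-(q)$. Multiply
the solution by a test function on $I^-(q)$ equal to one near
$F'\cap J^-(q')$. By causality the product solves the equation on
$I^-(q')$, so $p$ is reachable after all.

Thus every point is reachable. Exhausting $M$ by compact sets, we obtain a
locally finite sum which solves $\E h=S$, is supported in $F$, and is
smooth if $S$ is. Any past compact solution is brought to the de Donder
gauge by adding $2\nabla_{(a}\zeta_{b)}$, where $\zeta$ is the retarded
solution of $\dv\Gamma\zeta=-\dv(h-\frac12g\tr h)$. This preserves
smoothness and the support in $F$.

For uniqueness, let $f_{ab}$ be a test field, and let $\eta$ be the
advanced solution of $\dv\Gamma\eta=\dv f$. The existence result for
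$\E^\dagger$ gives a smooth $u_f$, supported in $J^-(\supp f)$, with
$\E^\dagger u_f=f-\Gamma\eta$. If $h$ is a past compact solution in the de
Donder gauge, then $h(\Gamma\eta)=0$ and
\begin{equation}
h(f)=h(\E^\dagger u_f)=S(u_f).
\label{dual}
\end{equation}
The transposition is allowed because $J^+(\supp h)\cap J^-(\supp f)$ is
compact. Hence $S$ determines $h$, and the theorem is proved.
\hfill$\square$

\paragraph*{Induced metric fluctuations.---}
The noise is not past compact, so it has to be switched on in a conserved
way. Let $T$ be a Cauchy temporal function and consider a slab
$T_0\le T\le T_1$, with $T_0<T_1$.

\medskip\noindent
{\bf Corollary.} {\it Keep the hypothesis of the theorem. If the Cauchy
surfaces are compact, assume also that the matter charge of each Killing
field of the slab has zero variance. Then there is a centered Gaussian
random distribution $h_{ab}$, linear in $\xi_{ab}$ and zero for $T<T_0$,
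which almost surely solves Eq.~(\ref{el}) for $T>T_1$. Any past compact
field solving Eq.~(\ref{el}) for $T>T_1$ is determined, up to gauge, by
$\xi_{ab}$ and by its own values for $T<T_2$, for any $T_2>T_1$.}
\medskip

The condition on the charges is necessary for Killing fields of $M$,
because a conserved past compact tensor such as $\E h$ has no charge.

\medskip
{\it Proof.} In a Hadamard state the covariance in (\ref{el}) is a positive
semidefinite bidistribution \cite{bfk}. By Minlos' theorem $\xi$ is a random
distribution, and it is almost surely conserved \cite{mv}. Let $\chi(T)$
rise smoothly from $0$ to $1$ inside the slab, and put $j=\dv(\chi\xi)$. We
construct a symmetric $w$ supported in the slab with $\dv w=j$, by
integration along curves as in Ref.~\cite{imot}. It suffices to write
$j(\zeta)$, for test fields $\zeta$, as a continuous linear functional of
the restriction of $z_{ab}=\nabla_{(a}\zeta_{b)}$ to the slab.

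Along any curve, the pair $(\zeta_a,\nabla_{[a}\zeta_{b]})$ obeys the Killing
transport equations, with a source linear in $z$ and $\nabla z$. Cover the
slab by a locally finite family of small balls, and take a partition of
unity. If the slab is not compact, join the points of each ball to
infinity by a smooth family of proper curves in the slab. These families
can be chosen locally finite, since all but finitely many balls lie in
unbounded components of the complement of any compact set. Integration
along the curves gives $\zeta=\mathcal Iz$ on the slab, with $\mathcal I$
continuous on test fields, as required.

If the slab is compact, join the points to one base point. This gives
$\zeta=\mathcal Iz+\zeta'$, where $\zeta'$ lies in a fixed space of smooth
fields of dimension at most ten. By assumption, $j$ almost surely
annihilates the Killing fields. So $j(\zeta')$ is a linear function of
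$\nabla_{(a}\zeta'_{b)}=z_{ab}-\nabla_{(a}(\mathcal Iz)_{b)}$, which ranges
over a finite-dimensional space. It is therefore a continuous functional
of $z$.

In both cases $\tilde\xi=\chi\xi-w$ is conserved, vanishes for $T<T_0$ and
equals $\xi$ for $T>T_1$. Its smeared values are smeared values of $\xi$.
Apply the theorem with $S=2\tilde\xi$. By (\ref{dual}),
$h(f)=2\tilde\xi(u_f)$ is Gaussian, with the finite covariance
\[
\langle h(f)h(f')\rangle_c
=4\,\langle\tilde\xi(u_f)\,\tilde\xi(u_{f'})\rangle_c .
\]
If two solutions agree for $T<T_2$, then $\E$ annihilates their difference
on all of $M$, and the difference is pure gauge. \hfill$\square$

\paragraph*{Vacuum states in de Sitter and flat spacetimes.---}
We end with two examples for a massless conformally coupled field. The
first shows that the hypothesis of the theorem cannot be dropped. Take the
excluded value of $\beta$ and the conformal vacuum in the Poincar\'e patch
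of de Sitter spacetime. For this background and its conformal
perturbations, Eq.~(\ref{sce}) becomes (see Eqs.~(7) and (8) of
Ref.~\cite{fprv})
\[
G_{ab}+\Lambda g_{ab}=\frac{G}{360\pi}\,H_{ab},\qquad
H_{ab}=-R_{ac}R^c{}_b+\tfrac23RR_{ab}
+\left(\tfrac12R_{cd}R^{cd}-\tfrac14R^2\right)g_{ab}.
\]
At Hubble rate $H$ one finds $H_{ab}=-3H^4g_{ab}$ and
$\delta H^a{}_b=2H^2\,\delta G^a{}_b$. So $H^2=180\pi/G$ and
$\Lambda=3H^2/2$ give a solution on which $\E(g\varphi)=0$ for every test
function $\varphi$. These perturbations are not pure gauge, because
$\delta R=-3(\Box+4H^2)\varphi$ is not zero unless $\varphi$ is. Uniqueness
thus fails.

The second example is the Minkowski vacuum. Here Ref.~\cite{mv} selects a
stationary solution instead of the retarded one. The Fourier
representation given there for the correlation function of
$G^{(1)}_{00}$, at equal times and distance $r$, can be written as
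\[
\mathcal G_{0000}(r)=\frac{2\pi G^2}{45}\,(\nabla^2)^2\!\int_0^\infty\!dz\,
\rho(z)\,\frac{\sqrt z\;{\rm K}_1(\sqrt z\,r)}{4\pi^3r},\qquad
\rho(z)=\left|1-\frac{Gz}{120\pi}
\left(\ln\frac{z}{\bar\mu^2}-i\pi\right)\right|^{-2},
\]
where $z=-p^2$, $\nabla^2$ is the spatial Laplacian, ${\rm K}_1$ is the
modified Bessel function and $\bar\mu$ is a renormalization scale. An
approximate evaluation led in Ref.~\cite{mv} to exponential decay on the
Planck scale, which was read as a non-perturbative effect. However, $\rho$
is continuous and bounded, and $\rho(0)=1$. Differentiate under the
integral and put $z=u^2/r^2$. Dominated convergence then allows us to
replace $\rho$ by $1$ as $r\to\infty$. Since
$\int_0^\infty u^2{\rm K}_1(u)\,du=2$ and $(\nabla^2)^2r^{-4}=360\,r^{-8}$,
\[
\lim_{r\to\infty}r^8\,\mathcal G_{0000}(r)=\frac{16\,G^2}{\pi^2}.
\]
The exponential decay is therefore an effect of the approximation. At
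long distances the exact stationary correlation follows the power law of
lowest order perturbation theory.

\end{document}
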